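\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\PP}{\mathbf P}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\com}{\mathbb C}
\newcommand{\oh}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\jj}{\mathbf j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tg}{\tilde g}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{The Integral Chow Ring of the Non-Linear Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

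\section{Summary}

The ground field is $\com$. Fix integers $1\le k\le r$ and $d\ge1$, and write
$$n=k+1,\qquad m=r+1,\qquad c=r+1-k.$$
Let $W=H^0(\PP^k,\oh(d))$, and let $U\subset Z=W^m$ be the set of tuples without base points. The stack of unparameterized degree $d$ morphisms $\PP^k\to\PP^r$ is
$$\cM=\cM_{\PP^k}(\PP^r,d)=[U/(\GL_n/\mu_d)].$$
Composition with a degree $d$ endomorphism of $\PP^r$ maps the Grassmannian $\mathbf G(\PP^k,\PP^r)$ to $\cM$. Pandharipande [P] proved that the pull-back $\lambda$ on Chow rings is an isomorphism with $\mathbb Q$-coefficients. The subject here is the integral Chow ring $A^*(\cM)$ in the sense of [EG].

\begin{tm}\label{t1}
The map $\lambda$ is an isomorphism after $d$ is inverted. For each prime $p\mid d$, $A^*(\cM)$ has $p$-torsion in infinitely many codimensions.
\end{tm}

Theorem \ref{t1} is a small refinement of the argument of [P]. The main results concern the primes dividing $d$. Let $G$ be one of two groups:
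\begin{enumerate}
\item[(a)] $\GL_n/\mu_d$ with $\gcd(d,n)=1$, so that $A^*_G(U)=A^*(\cM)$;
\item[(b)] $\GL_n$, the group used in [P], with $d$ arbitrary.
\end{enumerate}
Let $x_0,\dots,x_k$ be the weights of the coordinates $X_0,\dots,X_k$. Set
$$u_i=dx_i,\quad u=u_0,\quad y_i=x_i-x_0,\quad x'_i=x_i+\epsilon(x_0+\dots+x_k),$$
where $d\mid 1+\epsilon n$ in case (a) and $\epsilon=0$ in case (b). The ring $A^*_G=A_G^*(pt)$ consists of the elements symmetric in the $x_i$ of $\Z[u,y_1,\dots,y_k]$ in case (a), and of $\Z[x_0,\dots,x_k]$ in case (b).

The relations are given by a residue recursion. Fix a prime $p$. Let $\theta(z)$ be a power series with a simple zero at $0$, over a field $K$ of characteristic $0$. Define elements of $K[[x_0,\dots,x_k]]$ by
\begin{gather*}
F_j(\theta)=\sum_{i=0}^k\frac{\theta(u_i)^m\,\theta(x'_i)^j}{\prod_{h\ne i}\theta(x_i-x_h)},\\
(\Phi_jF)(\theta)=\frac{\delta_{j0}}{p}F(\theta)^p+\Res_{\tau=0}\frac{\theta'(0)\,\theta(\tau)^j}{\theta(-p\tau)}\,F(\theta_\tau).
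\end{gather*}
Here $\theta_\tau(z)=\prod_{i=0}^{p-1}\theta(z+i\tau)$ is a series over the field $K((\tau))$. For a sequence $\jj=(j_0,\dots,j_l)$ of non-negative integers, let
$$F_\jj=\Phi_{j_l}\cdots\Phi_{j_1}F_{j_0},\qquad \rho_\jj=F_\jj(\theta)\big|_{\theta(z)=z}.$$
Then $\rho_\jj$ is a symmetric form of degree $p^l(c+j_0)+p^{l-1}j_1+\dots+j_l$. The case $l=0$ gives the relations of [P]. For example, if $k=r=1$ and $d=p=2$, then $\rho_{00}=2x_0^2+8x_0x_1+2x_1^2$ is the class of proportional pairs of quadrics.

\begin{tm}\label{t2}
The forms $\rho_\jj$ lie in $A^*_G\otimes\Zp$, and restriction gives a surjection
\begin{equation}\label{pres}
(A^*_G\otimes\Zp)/(\rho_\jj)\longrightarrow A^*_G(U)\otimes\Zp .
\end{equation}
\begin{enumerate}
\item[(i)] The map \eqref{pres} is bijective in codimensions less than $(d+1)c$.
\item[(ii)] There is an effective constant $C(k)$ such that \eqref{pres} is an isomorphism if $p\nmid d$ or $d\ge(pm)^{C(k)}$. The $\rho_\jj$ of degree at most $(d+1)m$ then suffice.
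\end{enumerate}
\end{tm}

An ideal is determined by its localizations at all $p$. Dickman's theorem on integers without large prime factors therefore gives the following.

\begin{cor}
For every $k$ and $r$, Theorem \ref{t2} determines the whole ring $A^*(\cM)$ for a set of degrees $d$ of positive density. The set contains all high powers of each integer prime to $k+1$.
\end{cor}

One would like \eqref{pres} to be an isomorphism for all $d$. This is false.

\begin{tm}\label{t3}
In case {\rm(a)}, if $k\ge2$ and $d=p$ is odd, then \eqref{pres} is not injective.
\end{tm}

For maps from the plane, the size condition on $d$ can be removed and the missing relations can be found. With $\alpha,\beta,\chi$ running over the weights of $W$, let
$$\gamma_{ij}=\sum_{\{\alpha,\beta\}}(\alpha+\beta)^i(\alpha\beta)^j\prod_{\chi\ne\alpha,\beta}\frac{\chi^m}{(\chi-\alpha)(\chi-\beta)}.$$

\begin{tm}\label{t4}
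Let $k=2$, let $r\ge2$, and let $d$ be divisible by neither $3$ nor $4$. For every prime $p$,
$$A^*(\cM)\otimes\Zp=\begin{cases}(A^*_G\otimes\Zp)/(\rho_\jj)&\text{if }d\ne p,\\ (A^*_G\otimes\Zp)/(\rho_\jj,\gamma_{ij})&\text{if }d=p.\end{cases}$$
\end{tm}

For $k=2$ and $4\mid d$, Proposition \ref{cells} gives a finite list of subvarieties whose classes supply any remaining relations, but no closed formula. Two cases are not settled: high codimensions when $k\ge3$ and $d$ has a large prime factor, and the torsion of $A^*(\cM)$ when $\gcd(d,n)>1$. If $n\mid d$, the second problem contains that of computing $A^*_{\mathbf{PGL}_n}$.

The closest earlier work is by Cavalieri and Fulghesu. They presented $A^*(\cM)$ for $k=1$ with $d$ odd [CF1] or $d=2$ [CF2], and relations indexed by prime powers already appear in [CF1]. Their method uses the common factor of binary forms, which does not detect isolated base points when $k\ge2$. The operators $\Phi_j$ are modeled on Vishik's symmetric operations in algebraic cobordism [V]. Lemma \ref{wreath} follows the approach of Totaro [T] to wreath products, and the induction over elementary abelian subgroups in Section \ref{bound} goes back to Quillen [Q].

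\section{The Homomorphism $\lambda$}

In this section $G=\GL_n/\mu_d$ is allowed for all $d$. Let $T\subset G$ be the diagonal torus, $\Lambda$ its character lattice, and $S=\Sym\Lambda$. Let $D=Z\setminus U$. Then $A^*_T(U)=S/J$, where $J$ is the image of $A^T_*(D)$.

\begin{lm}\label{desc}
In cases {\rm(a)} and {\rm(b)}, and in general after $d$ is inverted, $A^*_G$ is the ring of symmetric elements of $S$ and $A^*_G(U)=A^*_G/(J\cap A^*_G)$. For every ideal $\mathfrak a\subset A_G^*$, one has $\mathfrak aS\cap A^*_G=\mathfrak a$.
\end{lm}

\begin{proof}
The flag bundle gives maps $\pi^*$ and $\pi_*$ between the $G$- and $T$-equivariant Chow groups of any $G$-variety. On $S$,
$$\pi^*\pi_*s=\prod_{i<j}(x_i-x_j)^{-1}\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,\sigma(s).$$
Let $\omega=\prod(x_i')^{k-i}$, or $\prod x_i^{k-i}$ when $d$ is inverted. Then $\pi_*\omega=1$, so $s\mapsto\pi_*(\omega s)$ is an $A_G^*$-linear left inverse of $\pi^*$, both for a point and for $U$. It fixes the symmetric elements of $S$. All the claims follow.
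\end{proof}

Let $g_i$ be the complete symmetric polynomial of degree $m-i$ in $u_0,\dots,u_i$. It is the divided difference of $z^m$ at these points.

\begin{lm}\label{sand}
$(g_0,dg_1,\dots,d^kg_k)\subset J\subset(g_0,\dots,g_k)$.
\end{lm}

\begin{proof}
The incidence variety $\{(z,f):f(z)=0\}$ is a vector bundle over $\PP^k$. Its equivariant Chow group is generated by its restrictions to a coordinate flag. These push forward to $\int_{\PP^i}c_1(\oh(d))^m=d^ig_i$.

For the second inclusion, restrict to $U\cap\langle X_0^d,\dots,X_k^d\rangle^m$. This is the space of $n$ independent vectors in $\com^m$, of weights $u_0,\dots,u_k$. It is a tower of complements of zero sections with Euler classes $g_i$, so its equivariant Chow ring is $S/(g_0,\dots,g_k)$.
\end{proof}

After $d$ is inverted, $J=(g_0,\dots,g_k)$ is the same ideal as for $d=1$. The map $\lambda$ comes from a $\GL_n$-equivariant map between the spaces $U$, so it is an isomorphism by Lemma \ref{desc}.

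If $p\mid d$, the tuple $(X_0^d,\dots,X_k^d,0,\dots,0)$ is fixed by $\mu_p$ acting on $X_1$. The class $c_{2k}$ of the adjoint representation restricts to a non-nilpotent element of $A^*_{\mu_p}$. Its high powers in $A^*(\cM)$ are therefore torsion classes of order divisible by $p$. Theorem \ref{t1} is proven.

\section{The Relations}\label{rel}

From now on, coefficients are in $\Zp$. Sections \ref{rel}--\ref{bound} use only the torus, and the $x_i'$ enter only as the weights of a $T$-linearization of $\oh(1)$. The results on $J$ therefore hold for the torus of $\GL_n/\mu_d$ with any $d$, if one takes $x'_i=y_i$.

Let $B$ be a product of projective spaces which approximates $BT$ in the codimensions considered. The $\PP^k$-bundle associated to $T$ over $B$ is denoted by $\PP$. The letters $W,Z,D$ also denote the associated bundles, and products are taken over $B$.

Let $\Gamma_0=1$ and $\Gamma_{l+1}=\Gamma_l^p\rtimes\mu_p$, so that $\Gamma_l$ is a Sylow $p$-subgroup of $\mathfrak S_{p^l}$. Let $\cC_l=\PP^{\times p^l}/\Gamma_l$, and let $\cC_l^\circ$ be the nonsingular open set where the points are distinct. On $\cC_l^\circ$ there is an evaluation map $W\to Q_l$ to the sum of the fibers of $\oh(d)$ at the points. There are also bundles $E_\jj$ for $\jj=(j_0,\dots,j_l)$. The bundle $E_{j_0}$ is $\oh(1)^{\oplus j_0}$, and $E_{(\jj,j)}$ is descended from $E_\jj^{\boxplus p}\oplus\cL^{\oplus j}$, where $\cL$ is the standard character of $\mu_p$.

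These data must be compactified. A \emph{model} of type $\jj$ consists of:
\begin{itemize}
\item a quasi-projective scheme $X$, smooth over $B$, and a $B$-map $\nu:X\to\cC_l$;
\item a bundle $\cN$ of rank $\dim X-\dim\cC_l$, with a section whose zero scheme $X_0$ is projective, and finite over $\cC_l^\circ$;
\item bundles $Q,E$ of the same ranks as $Q_l,E_\jj$, and a map $W\to Q$.
\end{itemize}
Two conditions are imposed. Over $\cC_l^\circ$, $E$ and $W\to Q$ are the pull-backs of $E_\jj$ and $W\to Q_l$. For every $x\in X$, the forms in $\ker(W\to Q_x)$ vanish at the points of $\nu(x)$.

Over $\cC_l^\circ$, the scheme $X_0$ is a local complete intersection, hence flat. Let $\deg X$ be its degree. Let $[X_0]^\vir$ be the localized Euler class of $\cN$. A power series is applied to a bundle by taking the product over the Chern roots. With $\theta(z)=z\varphi(z)$ and $\int$ the push-forward to $B$, set
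$$F_X(\theta)=\int_{[X_0]^\vir}\frac{\theta(Q)^m\,\theta(E)}{\varphi(T^\vir)},\qquad T^\vir=T_{X/B}-\cN.$$

\begin{pr}\label{models}
There are models $X_i$ of type $\jj$ and $a_i\in\Zp$ such that $F_\jj=\sum a_iF_{X_i}$ on $B$ and $\sum a_i\deg X_i\equiv1\pmod p$.
\end{pr}

\begin{proof}
For $l=0$, take $X=X_0=\PP$ and apply the fixed point formula. Next let $X$ be any model of type $\jj$. It will be shown that $\Phi_jF_X$ is a $\Zp$-combination of models of type $(\jj,j)$, of total degree $(\deg X)^p$.

\emph{A compactified cyclic power.} Let $\cR$ be the scheme of pairs $(a,\gamma)$, where $a\in\mathbf A^1$ and $\gamma$ maps $\operatorname{Spec}\com[w]/(w^p-a)$ to a fiber of $X\to B$. It is a Weil restriction, hence smooth over $B\times\mathbf A^1$. A bundle $\mathcal V$ on $X$ gives a bundle $\cR\mathcal V$ with fibers $H^0(\gamma^*\mathcal V)$, and a section of $\mathcal V$ gives a section of $\cR\mathcal V$.

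Rescaling $w$ defines a $\com^*$-action. The coefficient of $w^i$ in $\gamma$ has weight $i$, and $a$ has weight $-p$. Let $\cL$ be the character of weight one, and let $\tau=c_1(\cL)$. Evaluation at the roots of $w^p=a$ is a good quotient $\cR\to X^p/\mu_p$. To see this, one may assume $X$ and $B$ affine. An invariant function on $\cR$ is determined by its restriction to $a=1$. Conversely, a $\mu_p$-invariant function of $(\gamma(\zeta w))_{\zeta\in\mu_p}$ does not involve $w$, so it is a function on $\cR$.

The functions of positive weight vanish together exactly on the constant maps. Let $\cR^+$ be the complement, and let $\cX=[\cR^+/\com^*]$. The coarse space of $\cX$ is projective over $X^p/\mu_p$. Hence the zero locus $\cX_0$ of the section of $\cR\cN$ is proper. The stabilizers of $\cX$ are trivial for $a\ne0$, and have order less than $p$ for $a=0$. With the bundles $\cR\cN$, $\cR Q$ and $\cR E\oplus\cL^{\oplus j}$, the stack $\cX$ has all the properties of a model of type $(\jj,j)$ and degree $(\deg X)^p$, except that it need not be a scheme.

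\emph{The residue.} The other GIT quotient of $\cR$ is $[\{a\ne0\}/\com^*]=[X^p/\mu_p]$. The fixed locus is $X$, with virtual normal bundle
$$N^\vir=\cL^{-p}+\textstyle\sum_{i=1}^{p-1}T^\vir\otimes\cL^i.$$
The master space is a GIT quotient of $\cR\times\PP^1$, projective over $X^p/\mu_p$, so the zero locus in it is proper. Virtual localization on it ([GP], [CKL]) gives, for every equivariant class $\alpha$,
$$\int_{[\cX_0]^\vir}\alpha=\frac1p\int_{[X_0^p]^\vir}\alpha+\Res_{\tau=0}\int_{[X_0]^\vir}\frac{\alpha}{e(N^\vir)}.$$
The virtual tangent bundle of $\cX_0$ over $B$ is $\cR T^\vir+\cL^{-p}-\oh$. On the fixed locus, $\cR\mathcal V=\bigoplus_{i=0}^{p-1}\mathcal V\otimes\cL^i$. On $X^p$, $\tau=0$. For the integrand defining $F_\cX$, the formula is therefore exactly $F_\cX=\Phi_jF_X$.

\emph{Removal of the stabilizers.} Let $q=(p-1)!$. The bundle $\cL^q$ descends to the coarse space. Twist $\cL$ by an ample bundle from that space to obtain $\cL'$ such that $\cL'^q$ is generated by sections $\sigma_1,\dots,\sigma_s$. Let $X^{(s)}$ be the complement of the zero section in $\cL'^{\oplus s}$. The stabilizers act faithfully on $\cL'$, so $X^{(s)}$ is a scheme, quasi-affine over the coarse space.

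Add the equations $b_i^q=\sigma_i$ on the fiber coordinates $b_i$. They define a finite flat cover of $\cX$ of degree $q^s$. Thus $X^{(s)}$ is a model of degree $q^s(\deg X)^p$. The integral $q^{-s}F_{X^{(s)}}$ is $F_\cX$ with the integrand multiplied by $\psi^s$, where $\psi=\varphi(\cL'^q)/\varphi(\cL')$ has constant term $1$. The same holds for each multiple of $s$. For $b>\dim\cX$, the equation $(1-\psi^s)^b=0$ gives
$$F_\cX=\sum_{i=1}^b(-1)^{i-1}\binom bi q^{-is}F_{X^{(is)}}.$$
The total degree on the right is $(\deg X)^p$, as required.

\emph{The induction.} If $F_\jj=\sum a_iF_{X_i}$, then
$$\Phi_jF_\jj-\sum a_i\Phi_jF_{X_i}=\frac{\delta_{j0}}p\Big(\big(\sum a_iF_{X_i}\big)^p-\sum a_iF_{X_i}^p\Big).$$
The right side is a $\Zp$-combination of the integrals of products $X_{i_1}\times\dots\times X_{i_p}$. These are models of type $(\jj,0)$ whose degrees are divisible by $p$. Since $\sum a_i(\deg X_i)^p\equiv1$, the proof is complete.
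\end{proof}

\section{The Generation Argument}\label{gen}

Let $\cI_l\subset\cC_l\times Z$ be the set of pairs $(z,f)$ such that $f$ vanishes at the points of $z$. Let $J_l\subset J$ be the image of its Chow group, and set $J_{-1}=0$. The ideal $J_0$ is the first ideal of Lemma \ref{sand}. Let $I_l$ be the ideal of $S$ generated by the $\rho_\jj$ with at most $l+1$ indices, and let $I=\bigcup I_l$.

Let $Y$ be a variety with a proper map to $D$. Its generic point has a base locus in $\PP^k_{\com(Y)}$. The \emph{level} of $Y$ is the least $p$-adic valuation of the degree of a closed point of this locus.

\begin{lm}\label{level}
The ideal $J_l$ is spanned by the push-forwards of varieties of level at most $l$. Hence $J=\bigcup J_l$ and $p^lJ_l\subset J_0$.
\end{lm}

\begin{proof}
A subvariety of $\cI_l$ has a Galois stable set of at most $p^l$ base points, so its level is at most $l$. Conversely, take a closed point whose degree has valuation at most $l$. A Sylow $p$-subgroup of its Galois group has an orbit of size $p^i$ with $i\le l$, and acts on the orbit through a conjugate of $\Gamma_i$. So a cover of $Y$ of degree prime to $p$ maps rationally to $\cI_i$, and hence to $\cI_l$ by repetition of points. Now take the closure of the graph. For the last assertion, use the cover of $Y$ defined by the closed point itself.
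\end{proof}

Call a class on $\cC_l^\circ$ a \emph{transfer} if it is a sum of push-forwards from the covers which correspond to intransitive subgroups of $\Gamma_l$.

\begin{lm}\label{wreath}
Modulo transfers, the Euler classes $e(E_\jj)$ span $A^*(\cC_l^\circ)$ over $A^*(B)$.
\end{lm}

\begin{proof}
The space $\cC_l^\circ$ is open in a vector bundle over the product of $B$ with the classifying stack of $(\com^*)^{p^l}\rtimes\Gamma_l$. Also $\Gamma_i=\mu_p^{p^{i-1}}\rtimes\Gamma_{i-1}$. So consider a group $H^N\rtimes\Gamma_i$, with $N=p^i$ and $H=\com^*$ or $\mu_p$. Stratify its representation $\com^N$ by the vanishing of coordinates.

The origin contributes multiples of the Euler class. The quotient of the open stratum by $H^N$ is a point or an open set in a representation of $\Gamma_i$, so its classes come from $\Gamma_i$. Every other stratum is induced from the stabilizer of a proper non-empty set of coordinates, and contributes transfers. Transfers form an ideal. Induction on $i$ and on codimension leaves the monomials in the Euler classes of these representations. These monomials are the $e(E_\jj)$.
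\end{proof}

Let $\Delta_l$ be the span of the classes of subvarieties of $D$ whose general member has $p^l$ distinct base points imposing dependent conditions on $W$.

\begin{pr}\label{genp}
The $\rho_\jj$ lie in $S$, and $I_l\subset J_l\subset I_l+J_{l-1}+\Delta_l$. In particular, $J_l=I_l$ if $p^l\le d+1$.
\end{pr}

\begin{proof}
Let $\cC'\subset\cC_l^\circ$ be the open set where $W\to Q_l$ is surjective. The part $\cI'$ of $\cI_l$ over $\cC'$ is a vector bundle.

Let $X$ be a model of type $\jj$. The zero scheme of the tautological section of $Q^m$ on $X_0\times Z$ maps properly to $\cI_l$. Apply its localized Euler class and $e(E)$ to the virtual class, and push forward to $\cI_l$. The result restricts to $(\deg X)\,e(E_\jj)$ on $\cI'$, and its push-forward to $Z$ is $F_X(z)$. By Proposition \ref{models}, $\rho_\jj$ is thus the push-forward of a class on $\cI_l$ which restricts to a unit times $e(E_\jj)$. In particular, $\rho_\jj\in J_l$.

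By Lemma \ref{wreath} and excision, $A_*(\cI_l)$ is generated by these classes, closures of transfers, and subvarieties outside $\cI'$. Transfers, and subvarieties over $\cC_l\setminus\cC_l^\circ$, come from varieties with a Galois stable non-empty set of fewer than $p^l$ base points. They push forward into $J_{l-1}$. Subvarieties over $\cC_l^\circ\setminus\cC'$ push forward into $\Delta_l$.

Finally, any $d+1$ points impose independent conditions on $W$. So $\Delta_l=0$ if $p^l\le d+1$.
\end{proof}

\begin{lm}\label{codim}
Let $W'\subset W$ be a $T$-invariant subspace and $Y\subset W'^m$ a subvariety. Suppose the general member of $Y$ has $q$ base points imposing independent conditions on $W'$. Then $Y$ has codimension at least $qc$.
\end{lm}

\begin{proof}
The points depend on $qk$ parameters and impose $qm$ conditions.
\end{proof}

A subvariety of $D$ of codimension less than $(d+1)c$ in $Z$ therefore has at most $d$ base points. Its level satisfies $p^l\le d$, so its class lies in $I$. With Lemma \ref{desc}, this proves Theorem \ref{t2}(i).

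\section{A Bound on the Level}\label{bound}

Varieties of high level exist, and their base points need not impose independent conditions. It will be shown that their classes are redundant. If $p\nmid d$, then $J=J_0$ by Lemma \ref{sand}. Assume $v=v_p(d)\ge1$. The letter $C$ denotes effective constants which depend only on $k$.

\begin{lm}\label{size}
The ideal $J_l$ is generated in degrees at most $p^lm$. The torsion of $S/J_l$ is killed by $d^{nm+k}$.
\end{lm}

\begin{proof}
By [Br, Theorem 2.1], the $T$-equivariant Chow group of a $T$-scheme is generated over $S$ by invariant subvarieties. Stratify $(\PP^k)^{p^l}/\Gamma_l$ invariantly so that, over each stratum, the incidence variety is a subbundle of $Z$. Its corank is at most $p^lm$. The restrictions of these bundles to invariant subvarieties give generators of $J_l$ of degree at most $p^lm$.

Let $\mathfrak g=(g_0,\dots,g_k)$. The ring $\Z[u_0,\dots,u_k]/\mathfrak g$ is the Chow ring of a flag variety. It is torsion free and vanishes in degrees at least $nm$. Also, $d\Lambda$ lies in the span of the $u_i$. Hence $d^{nm}s\in\mathfrak g$ for every homogeneous $s\in S\cap(\mathfrak g\otimes\mathbb Q)$. Since $d^k\mathfrak g\subset J_l\subset\mathfrak g$, the second claim follows.
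\end{proof}

Two degree bounds will be used. Consider a homogeneous ideal in $n$ variables, generated in degrees at most $\delta$.
\begin{itemize}
\item Over $\Z/p^a$, its Castelnuovo--Mumford regularity is at most $(2a\delta)^C$ [CFN].
\item Over a field, it has a Gr\"obner basis in degrees at most $(2\delta)^C$ for every monomial order [Du].
\end{itemize}

\begin{lm}\label{ar}
Let $M=S/\mathfrak a$, with $\mathfrak a$ homogeneous and generated in degrees at most $\delta$. Suppose $p^a$ kills the torsion of $M$, where $a\ge1$. Let $\fp=(p,z_1,\dots,z_s)$, where the $z_i$ are part of a basis of the linear forms. There is $b\le(2a\delta)^C$ such that, in every localization $M'$ of $M$, no non-zero element of $\fp^bM'$ is killed by a power of $\fp$.
\end{lm}

\begin{proof}
If $z^e$ kills the $z$-power torsion of a module $N$, then this torsion injects into $N/z^eN$. The same holds after localization. Apply this successively to $p^a,z_1^{e_1},\dots,z_s^{e_s}$, and take $b=a+\sum e_i$. It remains to bound $e$ when $z=z_i$ and $N$ is a quotient of $S/p^a$ by forms of degree at most $\delta'$.

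By the first bound, each $N/p^iN$ has regularity at most $(2a\delta')^C$. Hence each cyclic module $p^iN/p^{i+1}N$ is a quotient of $S/p$ by forms of degree at most $(2a\delta')^C$. Take a reverse lexicographic Gr\"obner basis of these forms, with $z$ last. Dividing its elements by powers of $z$ gives generators of the $z$-saturation. So the degree of the basis bounds the exponent for $p^iN/p^{i+1}N$. The sum of these $a$ exponents is an exponent for $N$.
\end{proof}

For a subgroup $H\subset T[p]$, let $\Lambda_H\subset\Lambda$ be the lattice of characters trivial on $H$. Let $\fp_H=(p,\Lambda_H)$. Let $S_H$ be obtained from $S$ by inverting the characters outside $\Lambda_H$.

\begin{lm}\label{loc}
The ideal $JS_H$ is generated by classes of invariant subvarieties $Y\subset D\cap Z^H$. If $Y$ has codimension $b$ in $Z^H$, its class is a unit of $S_H$ times a form of degree $b$ in $\Sym\Lambda_H$.
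\end{lm}

\begin{proof}
Suppose an invariant $Y$ is not contained in $Z^H$. Some coordinate of weight $\chi\notin\Lambda_H$ is non-zero on $Y$, and $\pm\chi[Y]$ is the class of its divisor. Induct on dimension. For $Y\subset Z^H$, the class is $e(Z/Z^H)$ times the $T/H$-equivariant class of $Y$ in $Z^H$.
\end{proof}

\begin{pr}\label{boundp}
There is a constant $C$ such that, if $d\ge(2pmv)^C$, then $J=J_l$ for some $l$ with $p^l\le(2pmv)^C$.
\end{pr}

\begin{proof}
The proof is a descending induction on the rank of $H$, beginning with $l=0$. Suppose $JS_{H'}=J_lS_{H'}$ for all $H'$ of rank greater than that of $H$. If $u\notin\Lambda_H$, then $g_0=u^m$ is a unit of $S_H$ and there is nothing to prove. So let $u\in\Lambda_H$. Then $W^H$ contains all forms of degree $d/p$ in $X_0^p,\dots,X_k^p$.

The module $(J/J_l)\otimes S_H$ is killed by $d^k$. A prime of $S_H$ containing $p$ meets $\Lambda$ in $\Lambda_{H'}$ for some $H'\supset H$. If $H'\ne H$, the module vanishes at this prime. Hence the module is killed by a power of $\fp_H$. Lemmas \ref{size} and \ref{ar} give $b\le(2p^lmv)^C$ with
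$$JS_H\cap\fp_H^bS_H\subset J_lS_H.$$
So the varieties $Y$ of Lemma \ref{loc} of codimension at least $b$ in $Z^H$ have classes in $J_lS_H$.

Suppose $b\le d/p+1$. Any $b$ points with distinct images under $[X_i]\mapsto[X_i^p]$ impose independent conditions on $W^H$. By Lemma \ref{codim}, each remaining $Y$ has fewer than $bp^k$ base points. Thus $JS_H=J_{l'}S_H$ with $p^{l'}\le\max(p^l,bp^k)$.

There are $n+1$ steps in the induction. All the numbers $b$ and $p^l$ which occur are therefore at most $(2pmv)^C$, and the hypothesis on $d$ ensures $b\le d/p+1$. At the last step, $H=1$ and $S_H=S$.
\end{proof}

Since $v\le\log_2d$, the hypothesis of Proposition \ref{boundp} follows from $d\ge(pm)^{C(k)}$ for a suitable $C(k)$. Then $J=I_l$ by Proposition \ref{genp}. Lemma \ref{size} bounds the degrees of the generators. The proof of Theorem \ref{t2} is complete.

\section{Prime Degrees}

In the last two sections, $T$ is the torus of $\GL_n/\mu_d$ and $v=v_p(d)\ge1$. Let $\GL_m$ act on $Z$, with Chern roots $t_1,\dots,t_m$, and set $P(z)=\prod(z+t_a)$. Lemmas \ref{sand} and \ref{level} and Propositions \ref{models} and \ref{genp} hold for $T\times\GL_m$ with the same proofs. One replaces $\theta(u_i)^m$ by $\prod_a\theta(u_i+t_a)$, and $g_i$ by the divided difference of $P$. The new objects are marked with a tilde. Setting $t=0$ recovers the old ones, and in particular maps $\tilde J$ onto $J$.

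Let $P_k(z)$ be the quotient in the division of $P(z)$ by $\prod_{i<k}(z-u_i)$. It is monic of degree $c$, and $\tg_k=P_k(u_k)$. The elements $\tg_0,\dots,\tg_{k-1}$ and the lower coefficients of $P_k$ are free polynomial generators of $\tilde S$ over $S$. Hence
$$\Omega=\tilde S/(p,\tg_0,\dots,\tg_{k-1})$$
is a polynomial ring over $\Fp$. Let $\Xi\subset\Lambda/p\Lambda$ be the set of residues of the weights of $W$. Let $\Pi\in\tilde S$ be a homogeneous lift of $\prod_{\chi\in\Xi\setminus\{u\}}P_k(\chi)$. For the rest of this section let $v=1$, and set $\tilde L=(\tg_0,\dots,\tg_{k-1},p\tg_k)$.

\begin{lm}\label{top}
One has $\tilde J\subset\tilde L+(\Pi\tg_k)$. An element of $\tilde J$ of degree $|\Xi|c$ with non-zero image in $\Omega$ is a unit times $\Pi\tg_k$ modulo $\tilde L$.
\end{lm}

\begin{proof}
Let $\chi$ be the weight of a monomial $f$. The tuple
$$(X_1^d-X_0^d,\dots,X_k^d-X_0^d,f,0,\dots,0)$$
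lies in $U$. Its stabilizer contains a copy of $T[p]\times\GL_{c-1}$. On this subgroup, modulo $p$, $P$ restricts to $(z-u)^k(z-\chi)$ times a generic monic polynomial. The Chow ring of the subgroup modulo $p$ is therefore $\Omega/(P_k(\chi))$.

So the image of $\tilde J$ in $\Omega$ is divisible by each of the distinct primes $P_k(\chi)$, $\chi\in\Xi$. Their product is $\Pi\tg_k$, of degree $|\Xi|c$. Both claims follow, since $\tilde J\subset(\tg_0,\dots,\tg_k)$.
\end{proof}

Non-vanishing in $\Omega$ can be tested by reducing modulo $p$ after the substitution
\begin{equation}\label{subs}
x_i=0,\qquad t_1=\dots=t_k=0,\qquad t_{k+1}=\dots=t_m=t.
\end{equation}

Now let $d=p$ be odd and $k\ge2$. The $n$ pure powers have the same residue in $\Lambda/p\Lambda$, and there are no other coincidences. The residue $u-\sum y_i$ does not occur, since $k(p-1)>p$. Thus $|\Xi|=\dim W-k<p^k$.

Let $\tilde\gamma\in\tilde J$ be the class of the tuples spanning at most $k$ dimensions. It has degree $|\Xi|c$. Restriction to a smooth point $(f_1,\dots,f_k,0,\dots,0)$ shows that \eqref{subs} sends $\tilde\gamma$ to $t^{|\Xi|c}$. By Lemma \ref{top}, $\gamma$ is a unit times $\Pi g_k$ modulo $L$.

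At $t=u=0$, every element of $L$ is divisible by $p^{c+1}$. On the other hand, $\Pi$ is not divisible by $p$ there, and $g_k$ is not divisible by $p^{c+1}$. Hence $\gamma\notin L$.

If $l<k$, the inclusions $p^l\tilde J_l\subset\tilde J_0$ and $\tilde J\subset(\tg_0,\dots,\tg_k)$ give $\tilde J_l\subset\tilde L$. If $l\ge k$, then $\rho_{j_0\dots j_l}$ has degree at least $p^kc>\deg\gamma$. Therefore $\gamma\notin I$, and Theorem \ref{t3} is proven.

\section{The Case $k=2$}

Let $k=2$ and $3\nmid d$, so that $m=c+2$. Extend the definition of $L$ to all $v\ge1$ by
$$L=(g_0,\ p^{v-1}g_1,\ p^{2v-1}g_2).$$
Theorem \ref{t4} will be proven in low degrees by geometry, and in high degrees by comparing both $I$ and $J$ with $L$.

Let $D'\subset D$ be the set of tuples with a base point on the line $X_2=0$. Such a tuple vanishes on the whole line or at no more than $d$ of its points. By Proposition \ref{genp}, classes supported on $D'$ lie in an ideal $I_l$ with $p^l\le d$. Every tuple with an infinite base locus lies in $D'$.

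\begin{lm}\label{hilb}
Let $\Sigma$ be a subset of a finite base locus. Let $h_j$ be the first differences of its Hilbert function. Then $h_j=j+1$ up to some index, and $h_j$ is non-increasing afterwards. If $h_{d+1}>0$, then $h_{d-1}>h_d>h_{d+1}$.
\end{lm}

\begin{proof}
Restrict the ideal of $\Sigma$ to a line which misses the base locus. The result is an ideal $\mathfrak b$ of binary forms with $h_j=\operatorname{codim}\mathfrak b_j$, and $\mathfrak b_d$ has no common zero.

If $\mathfrak b_j\ne0$, the kernel of $\mathfrak b_j\otimes\oh\to\oh(j)$ on $\PP^1$ is a sum of $\dim\mathfrak b_j-1$ negative line bundles. Hence $h_{j+1}\le h_j$. Equality forces all the summands to be $\oh(-1)$, and then $\mathfrak b_j$ and $\mathfrak b_{j+1}$ consist of the multiples of one form of degree $h_j$. This proves the lemma unless $\mathfrak b_{d-1}=0$. In that case $h_{d-1}=d>h_d$.
\end{proof}

\begin{lm}\label{low}
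$J=I$ in degrees less than $(3d-1)c$.
\end{lm}

\begin{proof}
Suppose a finite base locus imposes dependent conditions on $W$. Then $h_{d+1}>0$, so $\sum_{j\le d}h_j\ge1+2+3(d-2)+2=3d-1$. By Lemma \ref{codim}, the varieties spanning $\Delta_l$ in the stated degrees have infinite base loci. They lie in $D'$. Now apply Proposition \ref{genp} and induct on $l$.
\end{proof}

\begin{lm}\label{high}
$L\subset I$ in degrees greater than $(3p-1)c+3p-5$.
\end{lm}

\begin{proof}
The relation $\rho_{00}$ for the line $X_2=0$ pulls back to an element of $J_1=I_1$. By its definition, it is congruent modulo $g_0$ to $(d/p)\alpha g_1$, where
$$\alpha=(dg_1)^{p-1}-\Res_{\tau=0}\frac1\tau\prod_{i=1}^{p-1}\frac{(u_1+i\tau)^m}{y_1+i\tau}$$
and the fraction is expanded in powers of $y_1$. Modulo $(p,u)$, $\alpha=\pm y_1^\kappa$ with $\kappa=(p-1)(m-1)\ge2$.

Since $I_1$ has symmetric generators, it is stable under the divided differences $\partial_{ij}=(1-s_{ij})/(x_i-x_j)$. So is the ideal $(p,u)$. Apply $\partial_{12}$ and then $\partial_{01}$ to $(d/p)\alpha g_1$, using $\partial_{12}g_1=dg_2$.

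The module $L/(L\cap I_1)$ is generated by $(d/p)g_1$ and $(d^2/p)g_2$, and is killed by $p$ and $u^m$. Modulo $u$, it is a quotient of the $\Fp[y_1,y_2]$-module $N$ with two generators and the relations
$$R_1=(y_1^\kappa,0),\qquad R_2=\Big(\frac{y_1^\kappa-y_2^\kappa}{y_1-y_2},\,y_2^\kappa\Big),\qquad R_3=\partial_{01}R_2.$$
Here $s_{01}(y_1,y_2)=(-y_1,y_2-y_1)$. Up to sign, $\det(R_1,R_2)=y_1^\kappa y_2^\kappa$. On $y_2=0$, $\det(R_1,R_3)=y_1^{2\kappa-1}$. On $y_1=0$, $\det(R_2,R_3)=y_2^{2\kappa-2}$. So $N$ has finite length.

The generators of $N$ have degrees $m-1$ and $m-2$. The relations have degrees $p(m-1)-i$ for $i=0,1,2$. There is one syzygy. Its degree is the difference of the two sums, $s=3p(m-1)-2m$, and $N$ vanishes above degree $s-2$. Hence $L/(L\cap I_1)$ vanishes above degree $s-2+(m-1)$, which is the stated bound.
\end{proof}

\begin{pr}\label{upper}
Let $d\ge2p$. If $v=1$ or $p\ge5$, then $J\subset L+(\rho_{000})$.
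\end{pr}

\begin{proof}
Since $d\ge2p$, $|\Xi|=p^2$. The substitution \eqref{subs} sends $\tilde F_0(\theta)$ to $d^2\theta(t)^c$. Moreover,
$$\Phi_0\big(a\,\theta(t)^b\big)=\frac{a^p-a}{p}\,\theta(t)^{pb}.$$
If $v=1$, two applications of $\Phi_0$ turn $d^2$ into a unit, and Lemma \ref{top} gives the result. Assume from now on that $v\ge2$ and $p\ge5$.

\emph{Step 1: a quotient module.} Let $\mathsf F=\big((\tg_0,\tg_1,\tg_2)/\tilde L\big)\otimes_{\tilde S}S$. It has generators $G_1,G_2$ over $S/(u^m)$, with relations
$$p^{v-1}G_1=0,\qquad p^{2v-1}G_2=0,\qquad g_2G_1=g_1G_2.$$
Put $G_1'=G_1-dy_1G_2$. The first relation becomes $p^{v-1}G_1'=0$, and the last becomes $\binom m2u^{m-2}G_1'=mu^{m-1}G_2$. So $\mathsf F=\mathsf M[y_1,y_2]$ for a finite $\Zp[u]$-module $\mathsf M$.

Let $\mathsf N\subset\mathsf M$ be generated by $\varepsilon=p^{2v-2}G_2$. This element is killed by $p$, $g_0$ and $g_1$. It suffices to prove that $\tilde J$ and $(\tilde\rho_{000})$ both have image $S\Pi\varepsilon$ in $\mathsf F$.

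\emph{Step 2: levels at most two.} Since $p^2\le d$, $\tilde J_2=\tilde I_2$. Take $x_i'=y_i$, work modulo $\tg_0$, and regard $d$ as a parameter. As in Lemma \ref{sand}, $\tilde F_j$ is a combination of $d\tg_1$ and $d^2\tg_2$. The coefficients are $p$-integral and polynomial in $d$. Also $p\Phi_jF=\delta_{j0}F^p-\Psi_jF$, where $\Psi_j$ is linear and $p$-integral. Hence $\tilde I_1\subset\tilde L$, and
$$\tilde\rho_{j_0j_1j_2}\equiv\frac{\delta_{j_20}}p\,\tilde\rho_{j_0j_1}^{\,p}+\frac{d\alpha_1\tg_1+d^2\alpha_2\tg_2}{p^2}\pmod{\tilde L}.$$
Modulo $p$, the forms $\alpha_1,\alpha_2$ are the same for all multiples $d$ of $p$.

For $d=2p$, the first term lies in $\tilde L+(\tg_1^p/p)$. Lemma \ref{top} then forces $\alpha_1\in(p,\tg_1^{p-1})$ and $\alpha_2\in(p,\tg_1,\Pi)$. For $\tilde\rho_{000}$, the form $\alpha_2$ is a unit times $\Pi$ in $\Omega$. For $v\ge2$, the first term lies in $\tilde L$, and $g_1^{p-1}\in(p,u^m)$. So $\tilde J_2$ and $(\tilde\rho_{000})$ both have image $S\Pi\varepsilon$.

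\emph{Step 3: reduction to fixed loci.} The module $\mathsf F/S\Pi\varepsilon$ is an extension of $(\mathsf M/\mathsf N)[y]$ by $\mathsf N[y]/\Pi$. Modulo $(p,u)$, $\Pi$ is a product of non-zero linear forms $\ell$ in $y_1,y_2$. The associated primes are therefore among $(p,u)$ and the $(p,u,\ell)$. These are the $\fp_H$ for the non-trivial subgroups $H$ of the group $\mu_p^2$ which scales $X_1$ and $X_2$.

Restrict $\GL_m$ to its diagonal torus. This does not change $\mathsf F$. By the proof of Lemma \ref{loc}, it suffices to treat, at $\fp_H$, the class $[Y]\in S'=(\Sym\Lambda_H)[t]$ of an invariant subvariety $Y\subset D\cap Z^H$. Let $\delta$ be its codimension in $Z^H$.

Intersect the general base locus of $Y$ with the smallest member of the coordinate flag which it meets. The result is a finite set $\Sigma$. By Step 2, assume $|\Sigma|\ge p^3$. Let $N$ be the number of $H$-orbits in $\Sigma$, and let $l=\min(v_p(N),2v-2)$.

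The class $N[Y]$ is pushed forward from the incidence bundle over the toric surface $\PP^2/H$. The Chow group of this bundle is generated by its restrictions to orbit closures. These push forward to divided differences of $P$, times $1$ for a point, a multiple of $d/p$ for a curve, and a multiple of $d^2/p^2$ for the surface. Also $u_i-u_j\in(d/p)\Lambda_H$, and $[Y]\in(\tg_0,\tg_1,\tg_2)S'$ as in Lemma \ref{sand}. Hence, modulo $\tg_0$,
$$[Y]=\alpha_1\tg_1+\alpha_2\tg_2,\qquad p^l\alpha_1\in p^{v-1}S',\qquad p^l\alpha_2\in p^{2v-2}S'.$$
Set $t=0$ and $u^m=0$. Each monomial of $\alpha_1$ then has at least $\delta-2c-2$ factors from $\{py_1,py_2\}$, or from $\{\ell,py_1,py_2\}$ if $|H|=p$. Each monomial of $\alpha_2$ has at least $\delta-2c-1$ such factors.

By Noether's degree bound, the $H$-invariant forms of degree $p$ separate $H$-orbits. Lemma \ref{codim} gives $\delta\ge qc$ with $q=\min(N,d/p+1)$.

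\emph{Step 4: $|H|=p^2$.} Here $N\ge p\ge5$ and $d/p+1\ge2v+2$, so $q\ge l+4$. Thus $\delta-2c-2\ge l$, and $[Y]$ maps into $\mathsf N[y]$. The only possible associated prime of $(\mathsf M/\mathsf N)[y]$ is $\fp_H$. It follows that all of $\tilde J$ maps into $\mathsf N[y]$.

\emph{Step 5: $|H|=p$.} The image of $[Y]$ is divisible by $\ell^{\delta-2c-1-l}$ in $\mathsf F$. By Step 4 the same holds in $\mathsf N[y]$ at $\fp_H$, since $(\mathsf M/\mathsf N)[y]$ has no $\ell$-torsion.

At $\fp_H$, $\Pi$ acts on $\mathsf N[y]$ as a unit times $\prod_{a\in\Fp^*}P_2(u+a\ell)$. This is a form of degree $(p-1)c$ in $u,\ell$, monic in $\ell$ up to a unit. It divides $\ell^{pc+1}$ modulo $u^m$. So it suffices to show $\delta\ge(p+l+4)c$. Since $N\ge p^2$, the inequality $q\ge p+l+4$ holds unless $d=p^2$.

Let $d=p^2$, so that $l\le2$. Since $|\Sigma|>d$, the set $\Sigma$ is the whole base locus. Its part $\Sigma'$ in the open torus has at least $p^3-2d$ points. Apply Lemma \ref{hilb} to $\Sigma'$. If $h_{d-p}\ge3$, then $\Sigma'$ imposes at least $3(d-p)$ conditions in degree $d-p$. Otherwise $h_{d+1}=0$, and $\Sigma'$ imposes at least $|\Sigma'|-2p$ conditions. Both numbers are at least $p(p+6)$.

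So $\Sigma'$ imposes at least $p+6$ conditions on some $H$-eigenspace in degree $d-p$. Multiplication by a monomial of degree $p$ carries this eigenspace into $W^H$. Hence $\delta\ge(p+6)c$, as required.
\end{proof}

Theorem \ref{t4} can now be proven. The case $p\nmid d$ is in Theorem \ref{t2}. Let $p\mid d$ and $d\ge2p$. The hypothesis on $d$ gives $v=1$ or $p\ge5$. By Proposition \ref{upper} and Lemma \ref{high}, $J=I$ above degree $(3p-1)c+3p-5$. This number is less than $(3d-1)c$, so Lemma \ref{low} covers the other degrees.

Let $d=p$. A subvariety of $D$ of level at least $2$ has a finite base locus with at least $p^2$ points. Two general members of its linear system then meet transversally in exactly these points. By Max Noether's theorem, the system is a pencil. The locus of tuples spanning at most two dimensions has as an envelope the $m$-fold sum of the tautological bundle on the Grassmannian of $2$-dimensional subspaces of $W$ (see [Pr]). The monomials in the tautological Chern classes push forward to the $\gamma_{ij}$. Hence $J=I_1+(\gamma_{ij})$. With Lemma \ref{desc}, the proof of Theorem \ref{t4} is complete.

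The last result allows $4\mid d$. Let $\mathfrak m$ be a monomial ideal of finite colength on the affine plane $X_2\ne0$. Let $D_{\mathfrak m}\subset D$ be the closure of the set of tuples which lie in some ideal with degree lexicographic initial ideal $\mathfrak m$.

\begin{pr}\label{cells}
The ideal $J$ is generated by the $I_l$ with $p^l\le d$ and the classes $[D_{\mathfrak m}]$, where $\mathfrak m$ has colength between $1$ and $d^2$.
\end{pr}

\begin{proof}
Classes supported on $D'$ were treated above. Over $Z\setminus D'$, the base scheme is finite of length at most $d^2$. Its relative Hilbert schemes form an envelope of $D\setminus D'$. The subschemes of $\mathbf A^2$ with initial ideal $\mathfrak m$ form a Bia\l ynicki-Birula cell, which is an affine space (see [Co]). The number of conditions which they impose on $W$ depends only on $\mathfrak m$. The part of the envelope over this cell is therefore open in a vector bundle, and its equivariant Chow group is generated by the fundamental class. The closure pushes forward to a multiple of $[D_{\mathfrak m}]$.
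\end{proof}

\begin{thebibliography}{CKL}
\bibitem[Br]{Br} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem[CF1]{CF1} R. Cavalieri and D. Fulghesu, \emph{The integral Chow ring of $\mathcal M_0(\mathbb P^r,d)$, for $d$ odd}, arXiv:2201.10697.
\bibitem[CF2]{CF2} R. Cavalieri and D. Fulghesu, \emph{The integral Chow ring of $\mathcal M_0(\mathbb P^r,2)$}, arXiv:2604.19713.
\bibitem[CFN]{CFN} M. Chardin, A. L. Fall, and U. Nagel, \emph{Bounds for the Castelnuovo--Mumford regularity of modules}, Math. Z. 258 (2008).
\bibitem[CKL]{CKL} H.-L. Chang, Y.-H. Kiem, and J. Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, arXiv:1502.00078.
\bibitem[Co]{Co} A. Constantinescu, \emph{Parametrizations of ideals in $K[x,y]$ and $K[x,y,z]$}, J. Algebra 346 (2011).
\bibitem[Du]{Du} T. Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. 19 (1990).
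\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem[P]{P} R. Pandharipande, \emph{The Chow ring of the non-linear Grassmannian}, arXiv:alg-geom/9604022.
\bibitem[Pr]{Pr} P. Pragacz, \emph{Symmetric polynomials and divided differences in formulas of intersection theory}, arXiv:alg-geom/9605014.
\bibitem[Q]{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971).
\bibitem[T]{T} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999).
\bibitem[V]{V} A. Vishik, \emph{Symmetric operations for all primes and Steenrod operations in algebraic cobordism}, Compos. Math. 152 (2016).
\end{thebibliography}

\end{document}
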